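\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[lem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\st}{{\operatorname{st}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

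\title[Mourre relations for random Schr\"odinger operators]{A short proof of the perturbative Mourre relation for stationary random Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duerinckx and Shirley proved a perturbative Mourre relation for the fibers of a Schr\"odinger operator with Gaussian potential, after truncation in Wiener chaos. We give a shorter proof. Their regularized signed maximum is replaced by the sum of two one-sided maxima, and all commutators are read off from two exact conjugation formulas. The relation is obtained for every smooth compactly supported covariance, on a larger energy interval. Commutators of the potential of order two and higher are bounded in terms of a convolution root of the covariance. In dimension $d\ge2$ this is a regularity condition, which the original proof needs but does not state, and which we do not remove.
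\end{abstract}

\maketitle

\section{Introduction}

\subsection{General overview}
Let $V$ be a stationary Gaussian field on $\R^d$, defined on a probability space $\Omega$. Up to the additive constants $|k|^2$, a Floquet type transform turns $-\triangle+\lambda V$ into the family of operators
\[H^\st_{k,\lambda}=H^\st_{k,0}+\lambda V,\qquad H^\st_{k,0}=-(\nabla^\st+ik)\cdot(\nabla^\st+ik)-|k|^2,\qquad k\in\R^d,\]
acting on $\Ld^2(\Omega)$. For $k\ne0$, the constant function is an eigenvector of $H_{k,0}^\st$ whose eigenvalue lies inside the continuous spectrum. Its instability accounts for the decay of the averaged wavefunction at times of order $\lambda^{-2}$, which was derived in~\cite{CKR} by a perturbative expansion.

Duerinckx and Shirley~\cite{DS21} approached this instability through Mourre's method~\cite{Mourre,ABG}. Their main theorem, \cite[Theorem~4]{DS21}, provides a conjugate operator for $H^\st_{k,0}$ with respect to which $\lambda V$ is a small perturbation on Wiener chaoses of order $O(\lambda^{-2})$. They later extended the construction to models of quantum field theory~\cite{DS23}. The purpose of this note is to simplify the proof of that theorem.

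\subsection{Summary of the approach}
On the $p$th chaos, $\nabla^\st$ translates $p$ points $x_1,\ldots,x_p$ simultaneously, while $V$ adds or removes one point near the origin. The generator of dilations is a conjugate operator when $k=0$. For $k\ne0$, the idea of~\cite{DS21}, which we keep, is to add to it a function $m(x_1,\ldots,x_p)$ such that, uniformly in $p$,
\begin{enumerate}[\quad$\bullet$]
\item $\nabla^\st m$ is close to $k$;
\item adding a point $x_0$ changes $m$ by $O(1+|x_0|)$.
\end{enumerate}
In~\cite{DS21} one starts from the number $k\cdot x_j$ of largest modulus. This function jumps across a hypersurface. It has to be regularized on a scale that depends on the configuration, and the second property then requires a case analysis.

We use instead a smooth version of
\[\max(0,k\cdot x_1,\ldots,k\cdot x_p)+\min(0,k\cdot x_1,\ldots,k\cdot x_p).\]
Under a translation in the direction $k$, at least one of the two terms moves, which gives the first property. A new point affects a maximum only by becoming the maximum, which gives the second. Only a function of one real variable needs smoothing. As maxima are compatible with both translations and dilations, the same two observations control derivatives of every order.

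The resulting unitary group is explicit, as it is in~\cite{DS21}. We take it as the definition of the conjugate operator and conjugate $H_{k,0}^\st$ and $V$ by it exactly. This yields all commutators at once. Of Malliavin calculus, only the chaos decomposition is used.

\subsection*{Notation}
We set $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\widehat g(\xi)=\int e^{-i\xi\cdot x}g(x)\,dx$. The symbol $\lesssim$ stands for $\le$ up to a constant that depends only on $d$, $k$, and the number of derivatives involved. In particular, such constants never depend on $\lambda$, $L_0$, or the order $p$ of the chaos.

\section{Main result}

\subsection{Framework}
Let $V$ be a real centered stationary Gaussian field with nonzero covariance $\Cc_0\in C_c^\infty(\R^d)$, and let $\Omega$ carry the $\sigma$-algebra generated by $V$. Multiplication by $V(0)$ is also denoted by $V$. The stationary gradient $\nabla^\st$ generates the shifts $V\mapsto V(\cdot+y)$, and $H_{k,0}^\st$ is self-adjoint on $H^2(\Omega):=\dom(\triangle^\st)$. We write $\Pc(\Omega)$ for the polynomials in the variables $V(y)$, $y\in\R^d$, and $\E$ for the projection onto constants. The Ornstein--Uhlenbeck operator $\Lc$ equals $p$ on the $p$th chaos. Given $\lambda,L_0>0$, we set
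\[Q:=\mathds1_{[0,(L_0\lambda)^{-2}]}(\Lc),\qquad H:=QH^\st_{k,0}Q,\qquad W:=Q\lambda VQ,\]
and we regard $H$ and $W$ as operators on $\Ran Q$.

Commutators with a self-adjoint operator $C$ are understood as forms, as in~\cite[Section~5.1]{DS21}. For symmetric $T$, the identity $\ad(T):=[T,\frac1iC]=S$ means that $S$ is an operator on $\dom T$ with
\begin{equation}\label{eq:form}
\langle\tfrac1iCu,Tv\rangle+\langle Tu,\tfrac1iCv\rangle=\langle u,Sv\rangle\qquad\text{for all $u,v\in\dom T\cap\dom C$}.
\end{equation}

A \emph{root} of $\Cc_0$ is a function $\rho\in\Ld^2(\R^d;\C)$ with $|\widehat\rho|^2=\widehat\Cc_0$. Every root belongs to all Sobolev spaces and is thus smooth. We set
\[\|\rho\|_n:=\sum_{j+l\le n}\big\|\langle x\rangle^j(x\cdot\nabla)^l\rho\big\|_{\Ld^2(\R^d)}.\]
By Lemma~\ref{lem:root} below, a root with $\|\rho\|_1<\infty$ always exists, and for $d=1$ there is one with $\|\rho\|_n<\infty$ for all $n$.

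\subsection{Perturbative Mourre relation}
The energy intervals of~\cite[Theorem~4]{DS21} correspond to $\gamma=\frac34$ in the following statement.

\begin{theor}[Mourre relation up to truncation]\label{th:main}
Let $\Cc_0\in C^\infty_c(\R^d)$ and fix any root $\rho$ with $\|\rho\|_1<\infty$. For every $k\in\R^d$ there is a self-adjoint operator $C_k^\st$ on $\Ld^2(\Omega)$, which commutes with $\Lc$ and whose domain contains $\Pc(\Omega)$, such that the following hold for all $\lambda,L_0,\e>0$ and $0\le\gamma\le\frac89$.
\begin{enumerate}[(i)]
\item \emph{Unperturbed operator:}
The group generated by $C_k^\st$ preserves $\dom H$. All commutators $\ad^n(H)$ exist and are $H$-bounded, uniformly in $\lambda,L_0$. Both $H$ and $\ad(H)$ are essentially self-adjoint on $Q\Pc(\Omega)\subset\Pc(\Omega)$, and for $J:=[\e-\gamma|k|^2,\infty)$,
\[\mathds1_J(H)\,[H,\tfrac1iC_k^\st]\,\mathds1_J(H)\,\ge\,\e\mathds1_J(H)-\gamma|k|^2\E.\]
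\item \emph{Compatibility of the perturbation:}
Whenever $\|\rho\|_n<\infty$, the commutator $\ad^n(W)$ exists and satisfies
\[\|\ad^n(W)\|\,\lesssim\,\|\rho\|_n\,L_0^{-1}.\]
\item \emph{Perturbed operator:}
There is a constant $c\lesssim\|\rho\|_1$ such that the spectral projection $\Pi$ of $H+W=QH_{k,\lambda}^\st Q$ on $[\e+cL_0^{-1}-\gamma|k|^2,\infty)$ satisfies
\[\Pi\,[H+W,\tfrac1iC_k^\st]\,\Pi\,\ge\,\e\Pi-\gamma|k|^2\,\Pi\E\Pi.\]
\end{enumerate}
\end{theor}

The last term has rank at most one, so (iii) is a Mourre relation. The constant $\frac89$ was anticipated in~\cite[Section~5.6]{DS21}, and the corresponding threshold appears in~\cite{DS23} for the quantum friction model.

\begin{rems}[Comparison with the wording of {\cite[Theorem~4]{DS21}}]\label{rem:compare}
\mbox{}
\begin{enumerate}[(a)]
\item \emph{Higher commutators.}
Items (i) and (iii), and item (ii) for $n\le1$, hold for every $\Cc_0\in C_c^\infty(\R^d)$. Item (ii) holds to all orders if $d=1$, or if $V$ has the law of a white noise convolved with a Schwartz function. For $d,n\ge2$ and general $\Cc_0$, we need a root with $\|\rho\|_n<\infty$. In this respect we fall short of the printed statement, which has no such condition. We do not know whether another conjugate operator could dispense with it.

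The proof in~\cite{DS21} needs a condition of this kind too. It uses the root with $\widehat\rho\ge0$ and iterates the first-order bound of \cite[Theorem~5.8(ii)]{DS21}, whose hypothesis is $\|\rho\|_1<\infty$. Higher-order hypotheses on the kernel are stated explicitly in \cite[Theorem~1.2(iii)]{DS23}.

Without such a condition, (ii) fails for the operator $C$ built in~\cite{DS21}. Let $\Cc_0=g\ast g$, where $g$ is a radial mollification of the indicator of a ball such that $\widehat g$ has a simple zero on a sphere $|\xi|=r$. In Fourier variables, $V$ then has the kernel $|\widehat g|$, which has a kink on that sphere, and $C$ acts on the first chaos as a generator of dilations about some point. Hence $V\notin\dom C^2$. Since $C1=0$ and $W1=\lambda V$ when $L_0\lambda\le1$, the commutator $\ad^2(W)$ cannot be bounded. Theorem~\ref{th:main} covers this example to all orders, with $\rho=g$.

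\item \emph{Cores.}
The space $\Pc(\Omega)$ is a core for the Hamiltonian and for its commutator. For $C_k^\st$ itself, a core is given by finite sums of chaoses with $C_c^\infty$ kernels, as in \cite[Theorem~5.8(i)]{DS21}. In neither construction is $\Pc(\Omega)$ always a core for $C_k^\st$. Indeed, in the above example with $d=1$, its first-chaos kernels have Fourier transforms vanishing at $\pm r$, and evaluation at one of these points at least is continuous in the graph norm.

\item \emph{Truncation.}
The lower bounds have to be read on $\Ran Q$. On its orthogonal complement, the truncated operators vanish together with their commutators.
\end{enumerate}
\end{rems}

\section{Proof of the Mourre relation}

\subsection{Reminder on roots and chaos decomposition}

\begin{lem}[Roots]\label{lem:root}
The root given by $\widehat\rho=(\widehat\Cc_0)^{1/2}$ satisfies $\|\rho\|_1<\infty$. If $d=1$, there is a root in $C^\infty_c(\R)$.
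\end{lem}

\begin{proof}
For any $L\ge0$, the function $G=\langle\xi\rangle^{2L}\widehat\Cc_0$ is nonnegative and Schwartz. Taylor's formula gives Glaeser's inequality $|\nabla G|^2\le2\|\nabla^2G\|_\infty G$, cf.~\cite{Glaeser}, so $\sqrt G$ is bounded and Lipschitz. Thus $\widehat\rho$ and $\nabla\widehat\rho$ are $O(\langle\xi\rangle^{-L})$ for every $L$, which proves the first claim. The second follows from the theorem of Boas, Kac, and Krein~\cite{BK,EGR}: a continuous compactly supported positive definite function on $\R$ has a compactly supported root.
\end{proof}

Set $\rho^y:=\rho(\cdot+y)$, so that $\langle\rho^y,\rho^{y'}\rangle=\Cc_0(y-y')$. As $\widehat\Cc_0$ is analytic, $\widehat\rho$ is nonzero almost everywhere, and these translates span a dense subspace. Hence $V(y)\mapsto\rho^y$ extends to a unitary map from the first chaos onto $\Ld^2(\R^d)$. We use the associated Wiener--It\^o decomposition, see e.g.~\cite{Janson},
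\[\Ld^2(\Omega)\,\cong\,\bigoplus_{p\ge0}\Ld^2_{\operatorname{sym}}((\R^d)^p).\]
It sends the Wick product of $V(y_1),\ldots,V(y_p)$ to $\sqrt{p!}\,\Sym(\rho^{y_1}\otimes\ldots\otimes\rho^{y_p})$, where $\Sym$ is the orthogonal projection onto symmetric functions. These products span $\Pc(\Omega)$, so $Q\Pc(\Omega)\subset\Pc(\Omega)$. On finite sums of chaoses, we have $V=a^*[\rho]+a^*[\rho]^*$, where for a kernel $w$ and $x=(x_1,\ldots,x_p)$ we write
\[a^*[w]u:=\sqrt{p+1}\,\Sym\big(w(x_0,x)\,u(x)\big),\]
and where $\rho$ stands for the kernel $w(x_0,x)=\rho(x_0)$. Finally, shifts act by translating all points simultaneously, so that
\[\nabla^\st=\sum_{j=1}^p\nabla_{x_j},\qquad P:=\tfrac1i\nabla^\st,\qquad\pi:=P+k,\qquad H_{k,0}^\st=|\pi|^2-|k|^2.\]
In the coordinates $(x_1,x_2-x_1,\ldots,x_p-x_1)$, the operator $\nabla^\st$ is the gradient in the first variable. Leibniz' rule therefore applies to any multiplier that is smooth under simultaneous translations, whatever its regularity in the other variables.

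\subsection{Construction of the conjugate operator}
Fix $f\in C^\infty(\R)$ with
\[f=0~\text{ on $(-\infty,-1]$},\qquad0\le f'\le\tfrac23,\qquad f'=\tfrac23~\text{ on $[0,\infty)$}.\]
For $x=(x_1,\ldots,x_p)$, define
\begin{equation}\label{eq:m}
z_\pm(x):=\max_j\,(\pm k\cdot x_j),\qquad m:=f(z_+)-f(z_-),\qquad D:=f'(z_+)+f'(z_-).
\end{equation}
For $p=0$ we set $z_\pm=-\infty$ and $m=D=0$.

\begin{lem}[Properties of $m$]\label{lem:m}
The following hold uniformly in $p$, $x$, and $|s|\le1$.
\begin{enumerate}[(i)]
\item \emph{Translations:} $\nabla^\st m=kD$, and $|D-1|\le\frac13$ if $p\ge1$. Moreover, for all $n,\alpha$,
\[\big|\partial_s^n(\nabla^\st)^\alpha\big(D(e^{-s}x)\big)\big|\lesssim1.\]
\item \emph{Adding a point:} for all $n\ge0$ and $x_0\in\R^d$,
\[\big|\partial_s^n\big(m(e^{-s}x_0,e^{-s}x)-m(e^{-s}x)\big)\big|\lesssim\langle x_0\rangle.\]
\end{enumerate}
\end{lem}

\begin{proof}
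Translating all points by $y$ turns $z_\pm$ into $z_\pm\pm k\cdot y$, and dilating them by $e^{-s}$ turns it into $e^{-s}z_\pm$. All derivatives therefore fall on $f$. This gives $\nabla^\st m=kD$, and also the bounds on the derivatives of $D$, since $f'$ is bounded and $f''$ has compact support. For $p\ge1$, one of $z_+,z_-$ is nonnegative, so $\frac23\le D\le\frac43$.

For (ii), note that $|\partial_s^n(f(e^{-s}z))|\lesssim1+\max(z,0)$. Adding $x_0$ either leaves $z_+$ unchanged or raises it to $k\cdot x_0$. In the first case, $z_+$ does not contribute to the difference. In the second, its old and new values are both at most $|k||x_0|$. The same applies to $z_-$.
\end{proof}

On the $p$th chaos, we define
\[U_t:=\Gamma_t\,e^{i\psi_t},\qquad(\Gamma_tu)(x):=e^{tdp/2}u(e^tx),\qquad\psi_t(x):=\int_0^tm(e^{-s}x)\,ds.\]
Since $\psi_{t+s}(x)=\psi_t(e^{-s}x)+\psi_s(x)$, this is a strongly continuous unitary group on $\Ld^2(\Omega)$, and it preserves each chaos. We define the self-adjoint operator $C_k^\st$ by
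\[U_t=e^{-itC_k^\st}.\]
If a kernel $u$ satisfies $\langle x\rangle u,\,x\cdot\nabla u\in\Ld^2$, then $u\in\dom C_k^\st$ and
\[\tfrac1iC_k^\st u=(x\cdot\nabla+\tfrac{dp}2+im)u.\]
As $\|\rho\|_1<\infty$ and $\nabla\rho\in\Ld^2$, this shows $\Pc(\Omega)\subset\dom C_k^\st$. Finite sums of compactly supported Lipschitz kernels form a dense $U_t$-invariant subspace of the domain, hence a core \cite[Section~VIII.4]{RS}. By mollification, so do finite sums of $C^\infty_c$ kernels.

We compute commutators by differentiation, as is standard~\cite{ABG}. Let $T$ be symmetric with $U_t$-invariant domain, and set $T(t):=U_t^*TU_t$. If $t\mapsto T(t)v$ is of class $C^n$ for all $v\in\dom T$, then
\begin{equation}\label{eq:diff}
\ad^n(T)=T^{(n)}(0).
\end{equation}
Indeed, for $u,v\in\dom T\cap\dom C_k^\st$,
\[\langle u,(T(t)-T)v\rangle=\langle(U_t-1)u,U_tT(t)v\rangle+\langle Tu,(U_t-1)v\rangle.\]
Dividing by $t\to0$ gives \eqref{eq:form} with $S=T'(0)$, and one iterates using $T'(t)=U_t^*T'(0)U_t$.

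\subsection{Mourre relation for the unperturbed operator}

\begin{prop}\label{prop:H}
The group $U_t$ preserves $H^2(\Omega)$, and all commutators $\ad^n(H^\st_{k,0})$ exist and are $H^\st_{k,0}$-bounded. Both $H^\st_{k,0}$ and $\ad(H^\st_{k,0})$ are essentially self-adjoint on $\Pc(\Omega)$, and on $H^2(\Omega)$,
\begin{equation}\label{eq:lower}
\ad(H_{k,0}^\st)\,\ge\,H_{k,0}^\st+\tfrac89|k|^2(1-\E).
\end{equation}
\end{prop}

\begin{proof}
We proceed in three steps.

\step1 Conjugation formula.\\
We have $\Gamma_t^*P\Gamma_t=e^tP$. By Lemma~\ref{lem:m}(i), the function $\nabla^\st\psi_t=k\int_0^te^{-s}D(e^{-s}x)\,ds$ and its stationary gradient are bounded, uniformly in $p$, for $|t|\le1$. Hence $U_t$ preserves $H^2(\Omega)$, and
\begin{equation}\label{eq:conj-H}
U_t^*\pi U_t=e^tP+k\beta_t,\qquad\beta_t(x):=1+\int_0^te^{t-s}D(e^{-s}x)\,ds.
\end{equation}
Thus $U_t^*H_{k,0}^\st U_t=|e^tP+k\beta_t|^2-|k|^2$ is a polynomial of degree two in $P$. By Lemma~\ref{lem:m}(i), its coefficients are smooth functions of $t$ with values in $\Ld^\infty$, uniformly in $p$. It is therefore smooth in $t$ as an operator $H^2(\Omega)\to\Ld^2(\Omega)$. By~\eqref{eq:diff}, all commutators exist and are $H_{k,0}^\st$-bounded.

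\step2 Lower bound.\\
Set $\theta:=D-1$. The derivative of~\eqref{eq:conj-H} at $t=0$ is $P+kD=\pi+k\theta$, so
\begin{equation}\label{eq:comm}
\ad(H_{k,0}^\st)=2|\pi|^2+k\cdot(\theta\pi+\pi\theta).
\end{equation}
Both sides of~\eqref{eq:lower} preserve the chaoses and vanish on constants. On the other chaoses we have $|\theta|\le\frac13$. Hence, for $u\in H^2(\Omega)$ with $\E u=0$,
\[\langle u,\ad(H_{k,0}^\st)u\rangle\,\ge\,2\|\pi u\|^2-\tfrac23|k|\|\pi u\|\|u\|\,\ge\,\|\pi u\|^2-\tfrac19|k|^2\|u\|^2,\]
which is~\eqref{eq:lower}.

\step3 Essential self-adjointness.\\
The space $\Pc(\Omega)\subset H^2(\Omega)$ is dense and invariant under the shifts $e^{iy\cdot P}$. Let $v$ be orthogonal to $(|\pi|^2+1)\Pc(\Omega)$, and let $E$ be the joint spectral measure of $P$. For $u\in\Pc(\Omega)$, the finite measure $(|\xi+k|^2+1)\,d\langle v,E(\xi)u\rangle$ has vanishing Fourier transform, so $\langle v,u\rangle=0$. Thus $v=0$, and $\Pc(\Omega)$ is a core for $|\pi|^2$.

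The second term in~\eqref{eq:comm} is symmetric and equals $2\theta\,k\cdot\pi-ik\cdot(\nabla^\st\theta)$, with bounded coefficients. It is therefore infinitesimally $|\pi|^2$-bounded. By the Kato--Rellich theorem, $\ad(H_{k,0}^\st)$ is essentially self-adjoint on every core for $|\pi|^2$.
\end{proof}

\subsection{Compatibility of the perturbation}

\begin{prop}\label{prop:W}
If $\|\rho\|_n<\infty$, then $W(t)=U_t^*WU_t$ is of class $C^n$ in operator norm, and $\|W^{(n)}(0)\|\lesssim\|\rho\|_nL_0^{-1}$.
\end{prop}

\begin{proof}
The operator $Qa^*[w]Q$ only maps the $p$th chaos to the next one when $p+1\le(L_0\lambda)^{-2}$. Hence, if $|w(x_0,x)|\le G(x_0)$ for all $p$ and $x$,
\begin{equation}\label{eq:creation}
\|\lambda Qa^*[w]Q\|\le L_0^{-1}\|G\|_{\Ld^2(\R^d)}.
\end{equation}
Write $g_t:=e^{-td/2}g(e^{-t}\cdot)$ for functions $g$ on $\R^d$. Then $\Gamma_t^*a^*[\rho]\Gamma_t=a^*[\rho_t]$. Since $\psi_t$ is symmetric, $e^{i\psi_t}$ commutes with $\Sym$, and we get
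\begin{equation}\label{eq:conj-V}
U_t^*a^*[\rho]U_t=a^*[w_t],\qquad w_t(x_0,x):=\rho_t(x_0)\,e^{-i(\psi_t(x_0,x)-\psi_t(x))}.
\end{equation}
For $|t|\le1$, Lemma~\ref{lem:m}(ii) shows that the $j$th time derivative of the exponential is $O(\langle x_0\rangle^j)$. Also $\partial_t\rho_t=-((x\cdot\nabla+\frac d2)\rho)_t$. By Leibniz' rule,
\[|\partial_t^nw_t(x_0,x)|\,\lesssim\,\sum_{j+l\le n}\langle x_0\rangle^j\,\big|\big((x\cdot\nabla)^l\rho\big)_t(x_0)\big|.\]
The right-hand side does not depend on $x$ or $p$, and its $\Ld^2$ norm is $\lesssim\|\rho\|_n$.

These computations are valid for any smooth function $\rho$, root or not. If $\rho\in C_c^\infty(\R^d)$, then \eqref{eq:creation} and Taylor's formula show that $B(t):=\lambda Qa^*[w_t]Q$ is smooth in operator norm, with
\[\max_{j\le n}\,\sup_{|t|\le1}\|B^{(j)}(t)\|\,\lesssim\,\|\rho\|_nL_0^{-1}.\]
Now $B$ is linear in $\rho$, and the cut-offs $\chi(\cdot/R)\rho$ converge to $\rho$ for $\|\cdot\|_n$ as $R\uparrow\infty$, where $\chi\in C^\infty_c(\R^d)$ equals $1$ near the origin. So $B$ is of class $C^n$, with the same bound, whenever $\|\rho\|_n<\infty$. The claim follows since $W(t)=B(t)+B(t)^*$.
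\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
The projection $Q$ commutes with $H_{k,0}^\st$ and $U_t$, and it preserves $\Pc(\Omega)$. Proposition~\ref{prop:H} therefore restricts to $\Ran Q$, with constants independent of $\lambda,L_0$. In particular,
\[\ad(H)\,\ge\,H+\gamma|k|^2-\gamma|k|^2\E.\]
We multiply on both sides by $\mathds1_J(H)$, which commutes with $\E$, and obtain~(i). Item~(ii) follows from Proposition~\ref{prop:W} and~\eqref{eq:diff}. Finally, by~(ii) with $n=0,1$, we have $\|W\|+\|\ad(W)\|\le cL_0^{-1}$ for some $c\lesssim\|\rho\|_1$. Thus $H+W$ is self-adjoint on $\dom H$, and
\[\ad(H+W)\,\ge\,(H+W)-cL_0^{-1}+\gamma|k|^2-\gamma|k|^2\E.\]
Multiplying on both sides by $\Pi$ gives~(iii).\qed

\end{document}
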